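\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Central limit theorem for continuous potentials]{A central limit theorem for unitary ensembles with continuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that linear statistics of the unitary ensemble with weight $e^{-nV}$ have Gaussian fluctuations when $V$ is merely continuous. The assumptions are that the contact set of the equilibrium problem is an interval and that the equilibrium measure has almost everywhere positive density on it. The recurrence coefficients then converge as well, which is a Rakhmanov theorem for varying weights. The central limit theorem extends to several intervals. The proofs rest on the average of a ratio of two characteristic polynomials.
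\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the problem}

Let $X\subseteq\R$ be a closed interval, possibly the whole line, and let $V:X\to\R$ be continuous. If $X$ is unbounded we require $V(t)/\log|t|\to\infty$ as $|t|\to\infty$. Fix a measurable function $w$ on $X$ that is bounded above and bounded away from zero (the main case is $w=1$), and put
$$
d\mu_n(t)=w(t)e^{-nV(t)}dt .
$$
The associated unitary ensemble is the probability distribution
$$
\frac1{Z_n}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^nd\mu_n(x_i)
$$
on $X^n$. We write $\langle\,\cdot\,\rangle$ for its averages, and
$$
L_n(f)=\sum_{i=1}^nf(x_i),\qquad D_n(z)=\prod_{i=1}^n(z-x_i)
$$
for the linear statistic of a function $f$ and for the characteristic polynomial.

To leading order $L_n(f)$ is described by the equilibrium measure $\nu$, the unique probability measure on $X$ that minimizes
$$
\iint\log\frac1{|s-t|}\,d\nu(s)d\nu(t)+\int V\,d\nu .
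$$
The measure $\nu$ has no atoms, its support $S$ is compact, and its potential $g(z)=\int\log|z-s|\,d\nu(s)$ is continuous on $\C$. After adding a constant to $V$ we have
\begin{equation}\label{EL}
V\ge 2g\ \text{ on }X,\qquad V=2g\ \text{ on }S;
\end{equation}
see \cite[Chapter I]{SaffTotik}. We call $S^*=\{t\in X:V(t)=2g(t)\}$ the contact set, and we let $d\nu=\rho(t)dt+d\nu_s$ be the Lebesgue decomposition of $\nu$.

For analytic potentials with one cut, $L_n(f)-\langle L_n(f)\rangle$ converges without normalization to a Gaussian variable whose variance depends only on $f$ and $S$. Neither this statement nor the variance involves a derivative of $V$. The problem we address is whether the theorem holds with no smoothness of $V$ at all.

\subsection{Motivation and remarks on earlier work}

The central limit theorem for $L_n(f)$ was proved by Johansson \cite{Johansson} for polynomial potentials. Pastur \cite{Pastur} showed that it fails for general $f$ when $S$ has gaps. For real analytic potentials see Borot and Guionnet \cite{BorotGuionnet} and Shcherbina \cite{Shcherbina}. Bekerman, Lebl\'e and Serfaty \cite{BLS} and Lambert, Ledoux and Webb \cite{LLW} reduced the requirement to finitely many derivatives. These works treat all $\beta$-ensembles. They rely on loop equations or on changes of variables, so they differentiate $V$, and they need a smooth equilibrium density with prescribed behavior at its zeros.

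For unitary ensembles there is a second approach. Breuer and Duits \cite{BreuerDuits} showed that the central limit theorem follows from convergence of the recurrence coefficients of $\mu_n$ near the index $n$. For a fixed measure whose essential support is an interval, and whose density is positive almost everywhere there, this convergence is the theorem of Rakhmanov \cite{Rakhmanov} and Denisov \cite{Denisov}. L\'opez Lagomasino \cite{Lopez} treated varying weights whose varying factor is the reciprocal of a polynomial. For the weights $e^{-nV}$, convergence has been obtained by Riemann--Hilbert analysis when $V$ is analytic \cite{DKMVZ}, or convex with Lipschitz second derivative \cite{McLaughlinMiller}. It has also been obtained through weighted polynomial approximation, following Lubinsky, Mhaskar and Saff \cite{LMS}. In particular, Totik \cite{Totik} proved strong asymptotics on one interval when the equilibrium density is continuous inside it and obeys power bounds at the endpoints. See \cite{TotikConvex} for the approximation problem with convex $V$, and Denisov and Yattselev \cite{DenisovYattselev} for recent work on strong asymptotics. As far as we know, no earlier result covers an equilibrium measure whose density is only integrable, or one that has a singular part.

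Our starting point is an idea of Breuer and Strahov \cite{BreuerStrahov}. They express the average of a ratio of characteristic polynomials through a Cauchy transform of the reproducing kernel, and they bound the tail of this transform by the Cauchy--Schwarz inequality and the reproducing property. For a fixed measure, a sine kernel limit at a point then determines the ratio at microscopic distance from that point. We adapt their argument to varying weights by inserting a second copy of the kernel. We then show that the arcsine of the modulus of one particular ratio is subharmonic. This carries the microscopic information to the macroscopic scale.

Two further ingredients have antecedents. The comparison of harmonic measures behind the subharmonicity comes from Breimesser and Pearson \cite{BreimesserPearson}, and is the basis of Remling's proof of the Denisov--Rakhmanov theorem \cite{Remling}. Our local analysis combines the normal families method of Lubinsky \cite{Lubinsky} and Levin and Lubinsky \cite{LevinLubinsky} with a comparison of local upper bounds and total mass, as in Berman \cite{Berman}.

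\subsection{Description of the results}

Let $p_0,p_1,\ldots$ be the orthonormal polynomials of $\mu_n$ with positive leading coefficients. They satisfy
$$
tp_k(t)=a_{k+1}p_{k+1}(t)+b_kp_k(t)+a_kp_{k-1}(t),\qquad a_0=0 .
$$
The dependence on the measure is suppressed, so $a_n$ and $b_n$ always refer to $\mu_n$. The reproducing kernel is
\begin{equation}\label{CD}
K_n(s,t)=\sum_{k=0}^{n-1}p_k(s)p_k(t)=a_n\frac{p_n(s)p_{n-1}(t)-p_{n-1}(s)p_n(t)}{s-t}.
\end{equation}

When $S=\bigcup_{j=0}^m[c_j,d_j]$ with $c_0<d_0<\dots<c_m<d_m$, we put
$$
\Pi_1(t)=\prod_j(t-c_j),\qquad \Pi_2(t)=\prod_j(t-d_j),\qquad \Pi=\Pi_1\Pi_2,
$$
and $y(t)=(-1)^{m-j}\sqrt{|\Pi(t)|}$ for $t\in[c_j,d_j]$. Our main result is the following.

\begin{thm}\label{Main}
Let $V$ be continuous, and assume that\\
$(i)$ $S$ is a union of $m+1$ disjoint compact intervals,\\
$(ii)$ $S^*=S$,\\
$(iii)$ $\rho(t)>0$ for almost every $t\in S$.

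Let $f:X\to\R$ be bounded and Lipschitz, with
\begin{equation}\label{periods}
\int_S\frac{f(t)\,t^k}{y(t)}\,dt=0\qquad\text{for }0\le k\le m-1 .
\end{equation}
Then for every $\lambda\in\R$
$$
\lim_{n\to\infty}\left\langle e^{\lambda(L_n(f)-\langle L_n(f)\rangle)}\right\rangle=e^{\lambda^2\sigma^2(f)/2},
$$
where
$$
\sigma^2(f)=-\frac1{8\pi^2}\int_S\!\int_S\left(\frac{f(s)-f(t)}{s-t}\right)^2\frac{\Pi_1(s)\Pi_2(t)+\Pi_2(s)\Pi_1(t)}{y(s)y(t)}\,ds\,dt .
$$
If $m=0$, then also $a_n\to(d_0-c_0)/4$ and $b_n\to(c_0+d_0)/2$.
\end{thm}

Condition \eqref{periods} is empty for $m=0$. After an affine change of variable this case reads as follows.

\begin{cor}\label{OneCut}
Let $V$ be continuous, with $S^*=[-2,2]$ and $\rho>0$ almost everywhere on $[-2,2]$. Then $a_n\to1$ and $b_n\to0$. For every bounded Lipschitz $f$, the variable $L_n(f)-\langle L_n(f)\rangle$ converges in distribution, and with all moments, to a centered Gaussian variable with variance
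$$
\frac1{4\pi^2}\int_{-2}^2\int_{-2}^2\left(\frac{f(s)-f(t)}{s-t}\right)^2\frac{4-st}{\sqrt{4-s^2}\sqrt{4-t^2}}\,ds\,dt .
$$
\end{cor}

\noindent{\bf Remarks.}\\
(a) Every probability measure on $[-2,2]$ with continuous potential and almost everywhere positive density occurs in Corollary \ref{OneCut}: take $V(t)=2g(t)+\operatorname{dist}(t,[-2,2])$. Thus $\nu$ may have a singular part, and $\rho$ may be unbounded on every subinterval or vanish to any order, in the bulk or at an edge.\\
(b) Condition $(iii)$ cannot be omitted. In Section \ref{SectionExample} we show that there is a continuous $V$ with $S=S^*=[-1,1]$ for which $\liminf a_n=0$ and the central limit theorem fails.\\
(c) For $m\ge1$, condition \eqref{periods} removes the contribution of the numbers of particles in the components of $S$. Restrictions of this kind are needed already for analytic $V$ \cite{Pastur,Shcherbina}.\\
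(d) The statistic is centered by its mean. We make no claim about the size of $\langle L_n(f)\rangle-n\int f\,d\nu$. The proof is specific to $\beta=2$.
\smallskip

Theorem \ref{Main} is deduced from an estimate that holds for every continuous potential. Let $\C_+$ be the upper half-plane, let $d\omega_z(t)=\pi^{-1}\im z\,|t-z|^{-2}dt$ be its harmonic measure, and let $S^\circ$ be the interior of $S$ in $\R$. Put
$$
R_n(z)=\left\langle\frac{D_n(\bar z)}{D_n(z)}\right\rangle,\qquad \Sigma=\{t\in S^\circ:\rho(t)>0\}.
$$

\begin{thm}\label{RatioBound}
For every continuous $V$ and every $z\in\C_+$,
$$
\limsup_{n\to\infty}|R_n(z)|\le\sin\left(\frac\pi2\,\omega_z(\R\setminus\Sigma)\right).
$$
\end{thm}

Section \ref{SectionFormulas} contains two formulas for $R_n$ and the subharmonicity property. In Section \ref{SectionLocal} we find the limit of $|R_n|$ at distance of order $1/n$ from $\Sigma$ and prove Theorem \ref{RatioBound}. Theorem \ref{Main} is proved in Section \ref{SectionCLT}. Throughout, $C$ denotes a constant that may change from line to line.

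\section{Formulas for a ratio of characteristic polynomials}\label{SectionFormulas}

In this section $n$ is fixed, and $\mu=\mu_n$ may be any positive measure on $\R$ with finite moments and infinite support. Define
$$
h_k(z)=\int\frac{p_k(t)\,d\mu(t)}{t-z},\qquad u_n=-a_n\frac{h_n}{h_{n-1}},\qquad v_n=a_n\frac{p_n}{p_{n-1}} .
$$

\begin{thm}\label{Formulas}
Let $z\in\C_+$.\\
$(a)$ We have
\begin{equation}\label{TwoKernels}
R_n(z)=\frac1{K_n(z,\bar z)}\int\frac{t-\bar z}{t-z}\,K_n(t,\bar z)^2\,d\mu(t).
\end{equation}
$(b)$ The functions $u_n$ and $v_n$ map $\C_+$ analytically into $\C_+$, and
\begin{equation}\label{Reflection}
|R_n(z)|=\left|\frac{u_n(z)+\overline{v_n(z)}}{u_n(z)+v_n(z)}\right| .
\end{equation}
$(c)$ The function $\theta_n=\frac2\pi\arcsin|R_n|$ takes values in $[0,1]$, and for $0<\eta<\im z$
\begin{equation}\label{Subharmonic}
\theta_n(z)\le\int\theta_n(t+i\eta)\,d\omega_{z-i\eta}(t).
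\end{equation}
\end{thm}

\begin{proof}
We use the formula of Baik, Deift and Strahov \cite{BDS} for a single ratio, in the two forms given in \cite[Theorem 2.1 and its proof]{BreuerStrahov}. For $\alpha\in\C$ and $\beta\in\C\setminus\R$,
\begin{equation}\label{OneRatio}
\begin{split}
\left\langle\frac{D_n(\alpha)}{D_n(\beta)}\right\rangle
&=a_n\big(h_n(\beta)p_{n-1}(\alpha)-h_{n-1}(\beta)p_n(\alpha)\big)\\
&=\int\frac{t-\alpha}{t-\beta}K_n(t,\alpha)\,d\mu(t).
\end{split}
\end{equation}

(a) Let $q$ be a polynomial of degree less than $n$. Then $(t-\alpha)\frac{q(t)-q(\beta)}{t-\beta}$ is a polynomial in $t$ of degree less than $n$ that vanishes at $\alpha$. By the reproducing property its integral against $K_n(t,\alpha)d\mu(t)$ is zero. Hence
$$
q(\beta)\left\langle\frac{D_n(\alpha)}{D_n(\beta)}\right\rangle=\int\frac{t-\alpha}{t-\beta}K_n(t,\alpha)q(t)\,d\mu(t).
$$
Take $\alpha=\bar z$, $\beta=z$ and $q=K_n(\cdot,\bar z)$.

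(b) By \eqref{CD}, $|p_{n-1}(z)|^2\im v_n(z)=K_n(z,\bar z)\im z>0$. The Cauchy transforms satisfy
$$
zh_k+\int p_k\,d\mu=a_{k+1}h_{k+1}+b_kh_k+a_kh_{k-1}.
$$
Multiply by $\overline{h_k}$, sum over $k<n$, and take imaginary parts. This gives
$$
-a_n\im\big(h_n\overline{h_{n-1}}\big)=\im z\left(\int\frac{d\mu(t)}{|t-z|^2}-\sum_{k=0}^{n-1}|h_k|^2\right).
$$
The right side is positive by Bessel's inequality, because $1/(t-z)$ is not a polynomial on the support of $\mu$. So $h_{n-1}(z)\ne0$ and $\im u_n(z)>0$.

For nonreal $\alpha$, the middle expression in \eqref{OneRatio} equals
$$
-h_{n-1}(\beta)p_{n-1}(\alpha)\big(u_n(\beta)+v_n(\alpha)\big).
$$
Setting $\alpha=\beta=z$ we obtain
\begin{equation}\label{Wronskian}
p_{n-1}(z)h_{n-1}(z)=-\frac1{u_n(z)+v_n(z)} .
\end{equation}
Setting $\alpha=\bar z$, $\beta=z$ and using \eqref{Wronskian}, we obtain \eqref{Reflection}.

(c) For $\xi,\xi'\in\C_+$ we have
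\begin{equation}\label{TV}
\sup_{A}\big(\omega_\xi(A)-\omega_{\xi'}(A)\big)=\frac2\pi\arcsin\left|\frac{\xi-\xi'}{\xi-\overline{\xi'}}\right|,
\end{equation}
where $A$ runs over the Borel subsets of $\R$. Indeed, by conformal invariance we may pass to the unit disc, with $\xi'$ sent to $0$ and $\xi$ sent to $s\in(0,1)$. The Poisson kernel at $s$ exceeds $1$ exactly on the arc $\{e^{i\varphi}:\cos\varphi>s\}$. The harmonic measure of this arc is $1-\pi^{-1}\arccos s$ at $s$ and $\pi^{-1}\arccos s$ at $0$. The difference is $\frac2\pi\arcsin s$.

Apply \eqref{TV} with $\xi=u_n(z)$ and $\xi'=-\overline{v_n(z)}$. By \eqref{Reflection},
$$
\theta_n(z)=\sup_AF_A(z),\qquad F_A(z)=\omega_{u_n(z)}(A)-\omega_{v_n(z)}(-A).
$$
Each $F_A$ is bounded and harmonic in $\C_+$, so it is the Poisson integral of its values on the line $\R+i\eta$. On that line $F_A\le\theta_n$. Taking the supremum over $A$ gives \eqref{Subharmonic}.
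\end{proof}

\section{Universality for the ratio at microscopic distance}\label{SectionLocal}

\begin{thm}\label{Local}
Let $V$ be continuous and let $\Lambda>0$. Then, as $n\to\infty$,
$$
\left|R_n\left(x+\frac{i\Lambda}n\right)\right|\longrightarrow e^{-2\pi\rho(x)\Lambda}
$$
in Lebesgue measure for $x\in\Sigma$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{RatioBound} assuming Theorem \ref{Local}]
Use \eqref{Subharmonic} with $\eta=\Lambda/n$, and bound $\theta_n$ by $1$ outside $\Sigma$. By bounded convergence,
$$
\limsup_{n\to\infty}\theta_n(z)\le\omega_z(\R\setminus\Sigma)+\frac2\pi\int_\Sigma\arcsin\big(e^{-2\pi\rho(t)\Lambda}\big)\,d\omega_z(t).
$$
The last term tends to zero as $\Lambda\to\infty$.
\end{proof}

Theorem \ref{Local} is a consequence of two lemmas. Given $x\in S^\circ$ and real numbers $A_n,B_n$, define
\begin{align*}
\K_n(\zeta,\xi)&=\frac{w(x)}n\,K_n\left(x+\frac\zeta n,\,x+\frac\xi n\right)e^{-2A_n-B_n(\zeta+\xi)},\\
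w_n(s)&=\frac{w(x+s/n)}{w(x)}\,e^{-nV(x+s/n)+2A_n+2B_ns},
\end{align*}
with $w_n(s)=0$ if $x+s/n\notin X$. The map that sends a polynomial $p$ to
\begin{equation}\label{Rescaled}
F(\zeta)=\left(\frac{w(x)}n\right)^{1/2}p\left(x+\frac\zeta n\right)e^{-A_n-B_n\zeta}
\end{equation}
is an isometry from $L^2(\mu_n)$ into $L^2(w_nds)$. The image of the polynomials of degree less than $n$ has reproducing kernel $\K_n$. We also put
$$
\mathbb S(\zeta,\xi)=\frac{\sin\pi\rho(x)(\zeta-\xi)}{\pi(\zeta-\xi)}
$$
and
\begin{equation}\label{Count}
N_n(x)=\frac12\big\langle\#\{i:|x_i-x|\le1/n\}\big\rangle=\frac12\int_{-1}^1\K_n(s,s)w_n(s)\,ds .
\end{equation}

\begin{lem}\label{Limits}
For almost every $x\in S^\circ$ one can choose $A_n,B_n$ so that the following hold.\\
$(a)$ $w_n\to1$ in $L^1$ on every bounded interval.\\
$(b)$ The kernels $\K_n$ are uniformly bounded on compact subsets of $\C^2$, and every subsequential limit $\K$ satisfies
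\begin{equation}\label{Rigid}
\int_\R|\K(t,s)-\mathbb S(t,s)|^2dt\le\rho(x)-\K(s,s),\qquad s\in\R .
\end{equation}
\end{lem}

\begin{lem}\label{Spikes}
For every compact interval $I\subset S^\circ$ there is a constant $C$ such that, for all large $n$ and all $x\in I$,
$$
N_n(x)\le C\Big(1+n\,\nu\big([x-10/n,\,x+10/n]\big)\Big).
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{Local} assuming Lemmas \ref{Limits} and \ref{Spikes}]
We first show that $N_n\to\rho$ in measure on $S^\circ$. By \eqref{Count} and Lemma \ref{Limits},
\begin{equation}\label{Upper}
\limsup_{n\to\infty}N_n(x)\le\rho(x)\quad\text{for almost every }x\in S^\circ .
\end{equation}
For $w=1$, the probability that the empirical measure $n^{-1}\sum\delta_{x_i}$ lies outside a given weak neighborhood of $\nu$ is $O(e^{-cn^2})$ for some $c>0$; see \cite[Theorem 2.6.1]{AGZ} and \cite{BorotGuionnet}. The factor $w$ changes probabilities by a factor of at most $C^n$. Hence $N_n(x)dx\to\nu$ weakly.

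Fix a compact interval $I\subset S^\circ$. Write the bound of Lemma \ref{Spikes} as $N_n\le\phi_n+\psi_n$, where
$$
\psi_n(x)=Cn\,\nu_s\big([x-10/n,\,x+10/n]\big)
$$
and $\phi_n$ collects the other terms. Then $\phi_n$ converges in $L^1(I)$, and $\psi_n\,dx\to20C\nu_s$ weakly. We have
$$
(N_n-\rho)_+\le\min\{(N_n-\rho)_+,\phi_n\}+\psi_n .
$$
The first term on the right is uniformly integrable and tends to zero almost everywhere by \eqref{Upper}, so it tends to zero in $L^1(I)$. Now $(\rho-N_n)_+=\rho-N_n+(N_n-\rho)_+$. Therefore, for continuous $\chi\ge0$ supported in $I$,
$$
\limsup_{n\to\infty}\int\chi\,(\rho-N_n)_+\,dx\le20C\int\chi\,d\nu_s .
$$
It follows that every weak limit point of the measures $(\rho-N_n)_+dx$ on the interior of $I$ is dominated by $20C\nu_s$. It is also dominated by $\rho\,dx$, so it vanishes. Together with \eqref{Upper}, this shows that $N_n\to\rho$ in measure on $S^\circ$.

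Given any subsequence, pass to a further one along which $N_n\to\rho$ almost everywhere on $S^\circ$. Fix $x\in\Sigma$ at which this convergence and Lemma \ref{Limits} hold. By \eqref{Count} and \eqref{Rigid}, every limit $\K$ along this subsequence has $\K(s,s)=\rho(x)$ on $[-1,1]$. So $\K(t,s)=\mathbb S(t,s)$ for $t\in\R$ and $s\in[-1,1]$, and then everywhere by analyticity. Thus $\K_n\to\mathbb S$ locally uniformly on $\C^2$.

In the rescaled variables, formula \eqref{TwoKernels} becomes
\begin{equation}\label{RescaledRatio}
\left|R_n\left(x+\frac{i\Lambda}n\right)\right|=\frac1{\K_n(i\Lambda,-i\Lambda)}\left|\int\frac{s+i\Lambda}{s-i\Lambda}\,\K_n(s,-i\Lambda)^2w_n(s)\,ds\right| .
\end{equation}
Split the integral at $|s|=M$. The inner part converges to the corresponding integral of $\mathbb S$, by Lemma \ref{Limits}(a). By the reproducing property, the modulus of the outer part is at most
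$$
\int_{|s|>M}|\K_n(s,-i\Lambda)|^2w_n\,ds=\K_n(i\Lambda,-i\Lambda)-\int_{-M}^M|\K_n(s,-i\Lambda)|^2w_n\,ds .
$$
As $n\to\infty$ this tends to $\int_{|s|>M}|\mathbb S(s,-i\Lambda)|^2ds$, which is small for large $M$. We may therefore replace $\K_n$ by $\mathbb S$ and $w_n$ by $1$ in the limit of \eqref{RescaledRatio}. With $\kappa=\pi\rho(x)$,
$$
\int\frac{\sin^2\kappa(s+i\Lambda)}{\pi^2(s^2+\Lambda^2)}\,ds=\frac{1-e^{-4\kappa\Lambda}}{4\pi\Lambda},\qquad
\mathbb S(i\Lambda,-i\Lambda)=\frac{\sinh2\kappa\Lambda}{2\pi\Lambda}.
$$
The quotient is $e^{-2\kappa\Lambda}$. So every subsequence has a further one along which the asserted convergence holds almost everywhere on $\Sigma$.
\end{proof}

Both lemmas use the following bounds on polynomials.

\begin{lem}\label{Bounds}
There are numbers $\varepsilon_n>0$ with $\varepsilon_n\to0$, depending on $w$ only through its upper and lower bounds, such that every polynomial $p$ with $\deg p\le n$ and $\int|p|^2d\mu_n=1$ satisfies
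\begin{equation}\label{Global}
|p(z)|^2e^{-2ng(z)}\le e^{n\varepsilon_n},\qquad z\in\C .
\end{equation}
For every compact interval $I\subset S^\circ$ there are $C,\eta_0>0$ such that all these polynomials satisfy
\begin{equation}\label{NearAxis}
|p(z)|^2e^{-2ng(z)}\le\frac C{|\im z|}\,e^{Cn\varepsilon_n|\im z|}
\end{equation}
whenever $\re z\in I$ and $0<|\im z|\le\eta_0$.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, there is $\delta>0$ such that each point of $S$ lies in an interval $J\subset X$ of length $\delta$ on which $V$ oscillates by at most $\varepsilon$. Expansion in Legendre polynomials gives $\sup_J|p|^2\le(n+1)^2\delta^{-1}\int_J|p|^2dt$. By \eqref{EL}, this proves \eqref{Global} on $S$. The function $\psi=\log|p|^2-2ng$ is subharmonic off $S$ and bounded above near infinity, so \eqref{Global} holds everywhere.

Choose an interval $J\subset S$ whose interior contains $I$. Let $\re z\in I$, let $\eta=\im z>0$ be small, and put $\vartheta=\omega_z(J)$. Then $1-\vartheta\le C\eta\le1/2$. Use the Poisson inequality for $\psi$ in $\C_+$, with \eqref{Global} off $J$ and Jensen's inequality on $J$. Since $e^\psi=|p|^2e^{-nV}$ on $J$ and $d\omega_z\le dt/(\pi\eta)$, we get
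$$
\psi(z)\le(1-\vartheta)n\varepsilon_n+\vartheta\log\left(\frac1\vartheta\int_Je^\psi d\omega_z\right)\le C\eta n\varepsilon_n+\log\frac C\eta .
$$
The lower half-plane is treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Limits}]
Almost every $x\in S^\circ$ is a Lebesgue point of $w$ and satisfies
$$
|\nu-\rho(x)dt|\big([x-r,x+r]\big)=o(r),\qquad r\to0 .
$$
Fix such a point. Put $\nu_n(E)=n\,\nu(x+E/n)$ and $\tau_n=\nu_n-\rho(x)ds$. Then $|\tau_n|([-M,M])$ tends to zero for each $M$, and it is at most $CM$ for all $n$ and $M$. Consequently
\begin{equation}\label{Small}
\int\frac{d|\tau_n|(s)}{1+s^2}\longrightarrow0 .
\end{equation}
Define
$$
k(\zeta,s)=\begin{cases}\log|\zeta-s|,&|s|\le1,\\ \log|1-\zeta/s|+\re\zeta/s,&|s|>1.\end{cases}
$$
For $\zeta$ in a compact set, $k$ is bounded above and is $O(s^{-2})$ as $|s|\to\infty$. Also $\int k(\zeta,s)ds=\pi|\im\zeta|-2$. The difference $\log|\zeta-s|-k(\zeta,s)$ is an affine function of $\re\zeta$. Hence there are real $A_n,B_n$ with
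\begin{equation}\label{Expansion}
ng\left(x+\frac\zeta n\right)=A_n+B_n\re\zeta+\pi\rho(x)|\im\zeta|+e_n(\zeta),
\end{equation}
where $e_n(\zeta)=\int k(\zeta,s)\,d\tau_n(s)$. By \eqref{Small}, $e_n\to0$ on $\C\setminus\R$. Since $\nu_n\ge0$, the $e_n$ are uniformly bounded above on compact subsets of $\C$.

(a) Let $M\ge1$ and $t\in[-M,M]$. For large $n$, \eqref{EL} and \eqref{Expansion} give
$$
w_n(t)=\frac{w(x+t/n)}{w(x)}\,e^{-2e_n(t)} .
$$
The first factor is bounded and tends to $1$ in measure. By \eqref{Small}, $e_n=\tilde e_n+o(1)$ uniformly on $[-M,M]$, where
$$
\tilde e_n(t)=\int_{-2M}^{2M}\log|t-s|\,d\tau_n(s).
$$
Let $\delta_n=|\tau_n|([-2M,2M])$, which tends to zero. We may assume that $\delta_n>0$, since otherwise $\tilde e_n=0$. Jensen's inequality gives
$$
\int_{-M}^Me^{|\tilde e_n(t)|/2\delta_n}dt\le\sup_{|s|\le2M}\int_{-M}^Me^{|\log|t-s||/2}dt<\infty .
$$
Thus $e^{-2e_n}\to1$ in $L^1([-M,M])$, which proves (a).

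(b) Let $F_n$ be functions of the form \eqref{Rescaled}, with $\deg p<n$ and norm at most $1$ in $L^2(w_nds)$. By \eqref{NearAxis} and \eqref{Expansion}, for nonreal $\zeta$ in a compact set and for large $n$,
$$
|F_n(\zeta)|^2\le\frac C{|\im\zeta|}\exp\big((2\pi\rho(x)+C\varepsilon_n)|\im\zeta|+2e_n(\zeta)\big),
$$
with $C$ independent of the compact set. The function $\log|\im\zeta|$ is integrable on circles. So the mean value inequality for $\log|F_n|$ shows that the $F_n$ are locally uniformly bounded. Since $\K_n(\zeta,\bar\zeta)$ is the supremum of $|F_n(\zeta)|^2$ over all such $F_n$, the kernels $\K_n$ are locally uniformly bounded too.

Any limit $F$ of the $F_n$ satisfies $|F(\zeta)|^2\le C|\im\zeta|^{-1}e^{2\pi\rho(x)|\im\zeta|}$. By the mean value inequality again, $|F(\zeta)|\le Ce^{\pi\rho(x)|\im\zeta|}$ on $\C$. By (a), $\int_\R|F|^2\le1$. Hence $F$ lies in the Paley--Wiener space of type $\pi\rho(x)$, whose reproducing kernel is $\mathbb S$. (If $\rho(x)=0$, this space is $\{0\}$.)

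Apply this to $F_n=\K_n(\cdot,s)/\K_n(s,s)^{1/2}$ with $s$ real. We find that $\K(\cdot,s)$ lies in the Paley--Wiener space and has squared norm at most $\K(s,s)$. Its inner product with $\mathbb S(\cdot,s)$ is $\K(s,s)$, and $\mathbb S(\cdot,s)$ has squared norm $\rho(x)$. Expanding the square gives \eqref{Rigid}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Spikes}]
Let $x\in I$ and define $\nu_n$ as in the preceding proof. Put
$$
M=\nu_n([-10,10]),\qquad U(\zeta)=\int_{-10}^{10}\log|\zeta-s|\,d\nu_n(s).
$$
The function $ng(x+\zeta/n)-U(\zeta)$ is harmonic in $|\zeta|<10$, so it is the real part of an analytic function $H$ there. For a polynomial $p$ with $\deg p<n$ and $\int|p|^2d\mu_n=1$, let
$$
G(\zeta)=n^{-1/2}p(x+\zeta/n)e^{-H(\zeta)} .
$$
By \eqref{NearAxis}, $|G(\zeta)|^2\le C\,19^{2M}/|\im\zeta|$ on $|\zeta|=9$. The Poisson inequality for $\log|G|$ then gives
\begin{equation}\label{DiscBound}
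|G(\zeta)|\le C^{1+M},\qquad|\zeta|\le8 .
\end{equation}
Let $U_0(t)=\int_{-2}^2\log|t-s|\,d\nu_n(s)$. On $[-1,1]$ we have $U\ge U_0$, so by \eqref{EL}
\begin{equation}\label{LocalMass}
\int_{x-1/n}^{x+1/n}|p|^2d\mu_n\le C\int_{-1}^1|G(t)|^2e^{-2U_0(t)}dt .
\end{equation}

The factor $e^{-2U_0}$ can be very large where $\nu$ concentrates, and we compensate for it by prescribing zeros. Let $r=\lceil8\nu_n([-2,2])\rceil$. Choose points $-2=s_0<s_1<\dots<s_r=2$ such that the intervals $J_i=[s_{i-1},s_i]$ all have the same $\nu_n$-mass $\gamma\le1/8$. Put $T(t)=\prod_{i=0}^r(t-s_i)$. We claim that
\begin{equation}\label{Compensation}
\int_{-2}^2T(t)^2e^{-2U_0(t)}dt\le C^{1+M}.
\end{equation}
Write $\ell(t,s)=|t-s|/4$, which is at most $1$ on $[-2,2]^2$. Let $t\in J_l$. For $i\ne l$, let $s_i'$ be the endpoint of $J_i$ nearest to $t$. The points $s_i'$ are distinct zeros of $T$, and
$$
\exp\left(-2\int_{J_i}\log\ell(t,s)\,d\nu_n(s)\right)\le\ell(t,s_i')^{-2\gamma}\le\ell(t,s_i')^{-2}.
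$$
These factors are cancelled by $T(t)^2=16^{r+1}\prod_i\ell(t,s_i)^2$. Applying Jensen's inequality to the remaining interval $J_l$, we get
$$
T(t)^2e^{-2U_0(t)}\le\frac{16^{r+1}}\gamma\int_{J_l}\ell(t,s)^{-1/4}d\nu_n(s).
$$
The integral of the right side over $t\in J_l$ is at most $C\,16^{r+1}$. Summing over $l$ and using $r\le8M+1$ proves \eqref{Compensation}.

For $j\ge0$, the polynomials $p$ for which $p(x+\zeta/n)$ is divisible by $\zeta^jT(\zeta)$ form a subspace of codimension at most $r+1+j$. For a normalized $p$ in this subspace, apply the maximum principle to $G/(\zeta^jT)$ in $|\zeta|\le8$. By \eqref{DiscBound}, $|G(t)|\le C^{1+M}8^{-j}|T(t)|$ on $[-1,1]$. By \eqref{Compensation}, the left side of \eqref{LocalMass} is then at most $C^{1+M}64^{-j}$.

Regard the left side of \eqref{LocalMass} as a quadratic form on the polynomials of degree less than $n$, with the norm of $L^2(\mu_n)$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ lie in $[0,1]$, and their sum is $2N_n(x)$. By the min-max principle, $\lambda_{r+2+j}\le\min\{1,C^{1+M}64^{-j}\}$. Summing, we obtain $N_n(x)\le C(1+M)$.
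\end{proof}

\section{The central limit theorem}\label{SectionCLT}

Theorem \ref{Main} follows from a description of the possible limits of the three measures
$$
p_{n-1}^2\,d\mu_n,\qquad p_{n-1}p_n\,d\mu_n,\qquad p_n^2\,d\mu_n .
$$

\begin{lem}\label{Torus}
Assume $(i)$--$(iii)$. For large $n$, the coefficients $a_n$ are bounded by a constant that depends on $w$ only through its upper and lower bounds. Every subsequence has a further subsequence along which $a_n\to a>0$ and the three measures above converge weakly, together with their first moments, to the measures
$$
\frac{Q_0(t)\,dt}{\pi y(t)},\qquad\frac{P(t)\,dt}{2\pi a\,y(t)},\qquad\frac{Q_1(t)\,dt}{\pi y(t)}
$$
on $S$. Here $Q_0,Q_1,P$ are real monic polynomials of degrees $m,m,m+1$, and
\begin{equation}\label{Pell}
P^2=\Pi+4a^2Q_0Q_1 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{Main} assuming Lemma \ref{Torus}]
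The ensemble is determinantal with kernel $K_n$. By \eqref{CD},
\begin{equation}\label{Variance}
\Var L_n(f)=\frac12\iint\left(\frac{f(s)-f(t)}{s-t}\right)^2d\Gamma_n(s,t),
\end{equation}
where
$$
d\Gamma_n(s,t)=a_n^2\big(p_n(s)p_{n-1}(t)-p_{n-1}(s)p_n(t)\big)^2d\mu_n(s)d\mu_n(t)
$$
has total mass $2a_n^2$. Along a subsequence as in Lemma \ref{Torus}, $\Gamma_n$ converges weakly to the measure on $S\times S$ with density $\Phi(s,t)/(\pi^2y(s)y(t))$, where
$$
\Phi(s,t)=a^2Q_0(s)Q_1(t)+a^2Q_1(s)Q_0(t)-\tfrac12P(s)P(t).
$$
The integrand in \eqref{Variance} is bounded, and it is continuous off the diagonal, which has limiting measure zero. So we may pass to the limit in \eqref{Variance}.

We now check that the limit does not depend on the subsequence. Put
$$
\Phi_*(s,t)=-\tfrac14\big(\Pi_1(s)\Pi_2(t)+\Pi_2(s)\Pi_1(t)\big).
$$
Both $\Phi$ and $\Phi_*$ are symmetric polynomials of degree at most $m+1$ in each variable. By \eqref{Pell}, both equal $-\Pi/2$ on the diagonal. Hence $\Phi-\Phi_*=(s-t)^2\Psi(s,t)$, where $\Psi$ has degree at most $m-1$ in each variable, and $\Psi=0$ if $m=0$. Contour integration gives $\int_St^kdt/y(t)=0$ for $0\le k\le m-1$. With \eqref{periods}, this yields
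$$
\int_S\!\int_S\big(f(s)-f(t)\big)^2\frac{\Psi(s,t)}{y(s)y(t)}\,ds\,dt=0 .
$$
We may thus replace $\Phi$ by $\Phi_*$, and so $\Var L_n(f)\to\sigma^2(f)$ along the full sequence.

To pass from the variance to the law, we tilt the weight as in \cite{Johansson}. Let
$$
\varphi_n(\lambda)=\log\left\langle e^{\lambda(L_n(f)-\langle L_n(f)\rangle)}\right\rangle .
$$
Then $\varphi_n(0)=\varphi_n'(0)=0$, and $\varphi_n''(\lambda)$ is the variance of $L_n(f)$ in the ensemble with $w$ replaced by $we^{\lambda f}$. This function is again bounded above and bounded away from zero, so $\varphi_n''(\lambda)\to\sigma^2(f)$ for every $\lambda$. By \eqref{Variance} and the bound on $a_n$, the convergence is bounded for $\lambda$ in compact sets. Integrating twice gives $\varphi_n(\lambda)\to\lambda^2\sigma^2(f)/2$.

Finally, let $m=0$. Then $Q_0=Q_1=1$, and \eqref{Pell} forces $P(t)=t-(c_0+d_0)/2$ and $a=(d_0-c_0)/4$. The measure $p_n^2d\mu_n$ converges to the arcsine law on $S$, so $b_n=\int tp_n^2\,d\mu_n\to(c_0+d_0)/2$.
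\end{proof}

\begin{proof}[Proof of Lemma \ref{Torus}]
By \eqref{Global}, for $k=n-1$ and $k=n$,
$$
p_k(t)^2e^{-nV(t)}\le e^{n\varepsilon_n}e^{-n(V(t)-2g(t))}.
$$
By $(ii)$ and the growth of $V$, the integral of $(1+t^2)p_k^2\,d\mu_n$ outside any neighborhood of $S$ tends to zero. This bounds $a_n=\int tp_np_{n-1}d\mu_n$ as stated. It also allows us to choose a subsequence along which $a_n\to a\ge0$ and the three measures converge, with their first moments, to measures supported in $S$. The first and third limits are probability measures.

Let $M_{00},M_{01},M_{11}$ be the Cauchy transforms $\int(t-z)^{-1}(\cdot)$ of the three limits. By orthogonality, the Cauchy transform of $p_kp_l\,d\mu_n$ is $p_kh_l$ for $k\le l$. By \eqref{Wronskian},
$$
p_{n-1}h_{n-1}=\frac{-1}{u_n+v_n},\quad a_np_{n-1}h_n=\frac{u_n}{u_n+v_n},\quad a_n^2p_nh_n=\frac{u_nv_n}{u_n+v_n}.
$$
Since $M_{00}$ has no zeros in $\C_+$, the functions $u_n,v_n$ converge there to analytic functions $u,v$ with nonnegative imaginary parts, and
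\begin{equation}\label{Matrix}
M_{00}=\frac{-1}{u+v},\qquad1-2aM_{01}=\frac{v-u}{u+v},\qquad a^2M_{11}=\frac{uv}{u+v}.
\end{equation}
In particular,
\begin{equation}\label{Determinant}
(1-2aM_{01})^2=1+4a^2M_{00}M_{11}.
\end{equation}

By $(i)$ and $(iii)$, $\Sigma$ and $S$ differ by a null set. Theorem \ref{RatioBound} and \eqref{Reflection} give
$$
\big|u(z)+\overline{v(z)}\big|\le|u(z)+v(z)|\,\sin\left(\frac\pi2\,\omega_z(\R\setminus S)\right).
$$
The functions $u$, $v$ and $M_{00}$ have finite boundary values almost everywhere. Letting $z$ tend vertically to $S$, we conclude that
\begin{equation}\label{Reflectionless}
v=-\bar u\quad\text{and}\quad u+v\ne0\qquad\text{almost everywhere on }S .
\end{equation}
If $a=0$, then $u=0$ by \eqref{Matrix}, which contradicts \eqref{Reflectionless}. So $a>0$. By \eqref{Matrix} and \eqref{Reflectionless}, the boundary values of $M_{00}$, $M_{11}$ and $1-2aM_{01}$ are purely imaginary almost everywhere on $S$, and those of $M_{00}$ and $M_{11}$ are nonzero.

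The rest is the usual description of reflectionless functions on a finite gap set. Let $Y=\sqrt\Pi$ be the branch in $\C\setminus S$ with $Y(z)\sim z^{m+1}$ at infinity, so that $Y(t+i0)=iy(t)$ on $S$. The boundary argument of $M_{00}$ is $\pi/2$ almost everywhere on $S$, it is $0$ to the left of $S$, and it is $\pi$ to the right of $S$. In the $j$th gap $M_{00}$ is real and increasing. So its argument there is $\pi$ to the left of some point $t_j$ of the closed gap, and $0$ to the right of $t_j$. With $Q_0(z)=\prod_{j=1}^m(z-t_j)$, the function $-Q_0/Y$ has the same boundary argument. Both arguments are bounded harmonic functions in $\C_+$, and both functions behave like $-1/z$ at infinity. Hence $M_{00}=-Q_0/Y$. In the same way $M_{11}=-Q_1/Y$.

Put $P=Y(1-2aM_{01})$. This function is analytic off $S$ and satisfies $P(\bar z)=\overline{P(z)}$. By \eqref{Determinant} it satisfies \eqref{Pell}, so it is bounded near $S$. Its boundary values on $S$ are real almost everywhere, so it extends to an entire function. Since $P(z)\sim z^{m+1}$, it is a real monic polynomial of degree $m+1$. Stieltjes inversion now gives the three densities.
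\end{proof}

\section{An example without positive density}\label{SectionExample}

\begin{prop}\label{Example}
Let $X=[-1,1]$ and $w=1$. There is a continuous $V$ with $S=S^*=[-1,1]$ and $\liminf a_n=0$. For this potential and $f(t)=t$ we have $\liminf\Var L_n(f)=0$, although $\sigma^2(f)=1/4$.
\end{prop}

\begin{proof}
By \eqref{Variance}, $\Var L_n(f)=a_n^2$ for $f(t)=t$, so it suffices to prove the first assertion. Write $g_\nu$ for the potential of a probability measure $\nu$ on $[-1,1]$. Let $\mathcal V$ be the set of continuous functions on $[-1,1]$ of the form $V=2g_\nu$. For such a $V$ the equilibrium measure is $\nu$, and $S^*=[-1,1]$.

Suppose that $2g_{\nu_k}\to V$ uniformly on $[-1,1]$ and $\nu_k\to\nu$ weakly. Then $g_{\nu_k}\to g_\nu$ in $L^1([-1,1])$, so $V=2g_\nu$ almost everywhere. Equality holds everywhere, because a potential is at each point the limit of its one-sided averages. Thus $\mathcal V$ is complete in the uniform norm, and $\nu$ depends continuously on $V\in\mathcal V$. For each open interval $J\subset[-1,1]$, the set $\{V:\nu(J)>0\}$ is therefore open. It is also dense, as one sees by mixing $\nu$ with a small multiple of Lebesgue measure. By Baire's theorem, it remains to show that for each $k$ the open set
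$$
\mathcal O_k=\{V\in\mathcal V:a_n<1/k\text{ for some }n\ge k\}
$$
is dense.

Let $V=2g_\nu\in\mathcal V$. Since $g_\nu$ is continuous on $\C$, we may contract and mollify $\nu$, and assume that it has bounded density and compact support in $(-1,1)$. Choose $s_j$ with $\nu([-1,s_j])=(j-\frac12)/n$ for $1\le j\le n$. Then $|s_i-s_j|\ge c|i-j|/n$ for some $c>0$. Let $\delta=n^{-4}$, let $\nu'$ be the average of the uniform distributions on the intervals $[s_j-\delta,s_j+\delta]$, and put $\widetilde V=2g_{\nu'}$. Uniformly on $[-1,1]$,
$$
n\widetilde V(t)=2\sum_{j=1}^n\log(|t-s_j|+\delta)+O(1).
$$
The distribution functions of $\nu$ and $n^{-1}\sum\delta_{s_j}$ differ by at most $1/n$. Hence $\widetilde V=V+O(n^{-1}\log n)$ uniformly.

For the weight $e^{-n\widetilde V}$, the coefficient $a_n$ is the least norm of a monic polynomial of degree $n$ divided by the least norm of one of degree $n-1$. The polynomial $T(t)=\prod(t-s_j)$ satisfies $T^2e^{-n\widetilde V}\le C$, so the numerator is at most $C$. If $q$ is monic of degree $n-1$, then $q/T=\sum\gamma_j/(t-s_j)$ with $\sum\gamma_j=1$. Take $j$ with $|\gamma_j|$ largest, so that $|\gamma_j|\ge1/n$. For $\delta\le|t-s_j|\le2\delta$ and large $n$ we have
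$$
\left|\frac{q(t)}{T(t)}\right|\ge|\gamma_j|\left(\frac1{2\delta}-Cn\log n\right)\ge\frac1{4n\delta},\qquad T(t)^2e^{-n\widetilde V(t)}\ge\frac1C .
$$
So $\int|q|^2e^{-n\widetilde V}dt\ge1/(Cn^2\delta)=n^2/C$, and $a_n\le C/n$ for the potential $\widetilde V$. Thus $\widetilde V\in\mathcal O_k$ for large $n$.
\end{proof}

\end{document}
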